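\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\cyc}{\sum_{\rm cyc}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\par\smallskip\noindent Proof.\ }
\newcommand{\done}[1]{\par\hfill #1 is proved.\par\medskip}
\begin{document}

\title{The averaging of multi-dimensional Poisson brackets without
solvability conditions and first integrals.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dubrovin - Novikov - Maltsev averaging of a local Poisson bracket needs
a set of commuting local integrals. In the multi-phase case its known
justification also assumes that a linear system with small divisors is
solvable on a dense set of parameters. We define the averaged bracket without
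first integrals and express its Jacobiator by an exact formula. For any number
of phases and any spatial dimension we then prove the Jacobi identity, with no
solvability assumption, for all elliptic Hamiltonian operators and all
operators with constant coefficients. In one dimension this covers every
non-singular bracket. If the number of phases does not exceed the dimension,
we also cover arbitrary operators having momenta and smooth annihilators. An
explicit example shows that the Jacobi identity can fail when ellipticity is
lost at just two points of the period.
\end{abstract}

\section{Introduction.}

This paper deals with slow modulations in local Hamiltonian systems
\begin{equation}
\varphi_t=B\,\delta H,\qquad H=\int P_H(\varphi,\varphi_x,\dots)\,d^dx .
\tag{1.1}
\end{equation}
Here $\varphi=(\varphi^1,\dots,\varphi^n)$, $\delta H$ is the variational
derivative, and $B=\sum_l B_l(\varphi,\varphi_x,\dots)\,\pa_x^l$ is the matrix
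operator of a local Poisson bracket. Densities and coefficients are smooth on
an open set of jets and do not contain $x$ explicitly. Let $\Lambda$ be a
smooth family of $m$-phase solutions ($m\ge1$)
\begin{equation}
\varphi=\Phi\big(k_jx^j+\omega(u)t+\theta_0;\,u\big),\qquad
u=(k_1,\dots,k_d,U^1,\dots,U^{m+s}).
\tag{1.2}
\end{equation}
The profile $\Phi(\theta;u)$ is defined on the torus $\mathbb T^m$, its
derivatives $\Phi_{\theta^\alpha}$ are linearly independent, and $u$ ranges
over an open set of $\mathbb R^{md+m+s}$. Repeated indices are summed, and
$\la\cdot\ra$ denotes the mean over $\mathbb T^m$. Whitham's method \cite{W}
gives equations for slow fields $S^\alpha(X,T)$, $U^\gamma(X,T)$, where
$X=\ep x$, $T=\ep t$ and $k_j=\pa_jS\equiv\pa S/\pa X^j$.

A Poisson bracket for these equations was proposed by Dubrovin and Novikov
\cite{DN} for $d=1$ and by Maltsev \cite{M} for $d>1$. One takes commuting
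local integrals $I^\nu=\int P^\nu d^dx$ whose flows shift the phases on
$\Lambda$ with frequencies $\omega^{\alpha\nu}(u)$, and writes
\begin{equation}
\{P^\nu(x),P^\mu(y)\}=\sum_l A^{\nu\mu}_l\,\pa_x^l\delta(x-y),\qquad
A_0^{\nu\mu}=\pa_{x^j}Q^{\nu\mu j}.
\tag{1.3}
\end{equation}
Let $A^{\nu\mu j}$ be the coefficient of $\pa_{x^j}\delta$. In terms of
$U^\nu=\la P^\nu\ra$ the averaged bracket is
\begin{equation}
\begin{gathered}
\{S^\alpha(X),S^\beta(Y)\}=0,\qquad
\{S^\alpha(X),U^\nu(Y)\}=\omega^{\alpha\nu}\delta(X-Y),\\
\{U^\nu(X),U^\mu(Y)\}=\la A^{\nu\mu j}\ra\,\pa_j\delta(X-Y)
+\big(\pa_j\la Q^{\nu\mu j}\ra\big)\,\delta(X-Y).
\end{gathered}
\tag{1.4}
\end{equation}
We shall refer to the following as the {\it standard assumptions} of this
procedure. The averages of the first $m+s$ densities are the parameters
$U^\gamma$ in (1.2). The matrix $\omega^{\alpha\gamma}$ has rank $m$. Whenever
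the $k_j$ generate a dense winding, the span of the $\delta I^\gamma|_\Lambda$
contains the smooth kernel of the operator $B_0$ induced by $B$ on the torus.

The difficult point is the Jacobi identity for (1.4). For $d=1$ it was proved
in \cite{M99} under regularity assumptions, and resonances were treated in
\cite{Msigma}. Theorem 3.1 of \cite{M} extends it to any $d$, given
$m(d+1)+s$ integrals. This number was reduced to $m+s$ in \cite{Mmin}; see
also \cite{Mps} for pseudo-phases, which we do not consider. The multi-phase
theorems of \cite{Msigma,M,Mmin} all contain one further hypothesis. A system
\begin{equation}
B_0\,b+A=0,
\tag{1.5}
\end{equation}
where $A$ is a first-order discrepancy, must have smooth periodic solutions
for a dense set of $u$. This is a small divisor problem with variable
coefficients, and it has been left to be checked in each example. For
Lagrangian systems, and for one-phase waves with $B$ a constant matrix times
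$\pa_x$, Hamiltonian forms of the modulation equations are also known from
direct computations \cite{Hayes,BMR}.

Our results are the following.

1) No first integrals are needed. The bracket can be written in terms of the
covectors on $\Lambda$ that generate the phase shifts. It gives the Whitham
system, and it coincides with (1.4) under the standard assumptions
(Proposition 2.1).

2) No solvability hypothesis is needed, for any $m$ and $d$, if $B$ is elliptic
in the variables whose derivatives it contains, or has constant coefficients.
For $m\le d$ none is needed for any $B$ having momenta and smooth annihilators
(Theorem 3.1). For the remaining operators we keep a hypothesis, weaker in form
than (1.5).

3) Some restriction is unavoidable. There is a system satisfying all the
hypotheses of \cite[Theorem 3.1]{M} except solvability, for which (1.4) is not
a Poisson bracket (Theorem 4.1).

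In the elliptic case we do not estimate small divisors. We work at rational
wave vectors, where the torus is fibred by closed leaves, and show that the
kernels of $B_0$ on the leaves form a flat bundle. The obstruction to (1.5) is
an exact one-form with values in the dual bundle, and a correction of order
$\ep$ to the profile removes it. The connection is a form of the Bott connection
of a symplectic leaf (see \cite{GG}), and its use is close to Kuksin's criterion
of reducibility by commuting flows \cite{K}. Our computation of the Jacobiator
is an approximate version of the pull-back of a Dirac structure \cite{C}.

Chapter 2 constructs the bracket, Chapter 3 proves the Jacobi identity, and
Chapter 4 contains the counterexample.

\section{Hamiltonian formulation without first integrals.}

Let $B'[v]$ be the derivative of $B$ with respect to $\varphi$ in the direction
$v$. Define the skew bidifferential operator $C$ by
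$\int C(a,b)\cdot v=\int a\cdot B'[v]b$. The Jacobi identity for the
skew-symmetric operator $B$ has the two equivalent forms
\begin{equation}
\cyc\int C(a,b)\cdot Bc=0,\qquad B\,C(a,b)=B'[Bb]a-B'[Ba]b .
\tag{2.1}
\end{equation}
The second is an identity between functions of jets. Therefore both remain true
when the $\pa_{x^j}$ are replaced by any commuting divergence-free vector
fields.

Put $V=C^\infty(\mathbb T^m,\mathbb R^n)$ and $\la a,b\ra=\la a\cdot b\ra$. A
star denotes the formal adjoint. Replacing $\pa_{x^j}$ by $k_j\cdot\pa_\theta$
and $\varphi$ by $\Phi$, we get operators $B_0$, $B_0'$, $C_0$ on $V$ which
depend on $u$. Kernels and images are always taken in smooth functions.

\head{Definition 2.1}
{\it A Hamiltonian frame on $\Lambda$ is a set of smooth functions
$\zeta^\gamma(\theta;u)$, $\gamma=1,\dots,m+s$, such that
\begin{gather}
B_0\zeta^\gamma=\omega^{\alpha\gamma}(u)\,\Phi_{\theta^\alpha},\qquad
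{\rm rk}\,\|\omega^{\alpha\gamma}\|=m,\tag{2.2}\\
\la\zeta^\gamma,\Phi_{\theta^\alpha}\ra=0,\qquad
\la\zeta^\gamma,\Phi_{U^\rho}\ra=\delta^\gamma_\rho,\tag{2.3}
\end{gather}
and $\ker B_0\subset{\rm span}\{\zeta^\gamma\}$ for $u$ in some dense set
$\cal M$.}
\medskip

A frame is unique, since on $\cal M$ its span is the preimage of
${\rm span}\{\Phi_{\theta^\alpha}\}$ and (2.3) fixes the basis. Under the
standard assumptions $\zeta^\gamma=\delta I^\gamma|_\Lambda$ is a frame:
(2.3) follows by differentiating $\la P^\gamma\ra=U^\gamma$ with respect to
$\theta_0$ and $U$.

In general the $\zeta^\gamma$ are not required to come from local functionals.
For example, let $m=1$ and $\omega\ne0$. Then $\delta H|_\Lambda$ and a smooth
basis of $\ker B_0$ give a frame after normalization, provided that their
matrix of pairings with the $\Phi_{U^\rho}$ is invertible. This admits nonlocal
annihilators, such as the monodromy invariants of the current algebra bracket
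$\pa_x+{\rm ad}\,\varphi$.

From now on a frame is given. For $q\in\mathbb R^{m+s}$ put
\begin{equation}
\zeta_q=q_\gamma\zeta^\gamma,\quad
\omega_q^\alpha=\omega^{\alpha\gamma}q_\gamma,\quad
\pa_q=\omega_q\cdot\pa_\theta,\quad
M_qv=\pa_qv-B_0'[v]\zeta_q .
\tag{2.4}
\end{equation}
The space ${\cal N}(u)=\{\zeta_q:\ \omega_q=0\}$ has dimension $s$, depends
smoothly on $u$, and equals $\ker B_0$ on $\cal M$. By (2.2), all
$\Phi_{\theta^\alpha}$ belong to $\im B_0$.

\head{Lemma 2.1}
{\it For all $u$, $q$, $p$,
\begin{gather}
M_qB_0=(M_qB_0)^*=-B_0M_q^*,\tag{2.5}\\
M_q\Phi_{U^\gamma}\in\im B_0,\tag{2.6}\\
\pa_q\zeta_p-\pa_p\zeta_q=C_0(\zeta_q,\zeta_p),\qquad\hbox{that is,}\qquad
M_q^*\zeta_p=-\pa_p\zeta_q.\tag{2.7}
\end{gather}
In particular, $M_q$ preserves $\im B_0$ and $M_q^*$ annihilates $\cal N$.}

\pf Translation invariance gives $[\pa_q,B_0]=B_0'[B_0\zeta_q]$. Hence
\[
\la a,M_qB_0b\ra-\la b,M_qB_0a\ra
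=\la a,B_0'[B_0\zeta_q]b\ra+\la b,B_0'[B_0a]\zeta_q\ra
+\la\zeta_q,B_0'[B_0b]a\ra ,
\]
which vanishes by (2.1). This is (2.5).

Let a dot denote $\pa/\pa U^\gamma$. Differentiating (2.2), we get
$M_q\dot\Phi=B_0\dot\zeta_q-\dot\omega_q\cdot\Phi_\theta$, which gives (2.6).
Pairing this with $\zeta_p$ and using the derivative of
$\la\zeta_q,\Phi_\theta\ra=0$, we find
\[
\la\zeta_p,M_q\dot\Phi\ra=-\la\pa_p\Phi,\dot\zeta_q\ra
=\la\pa_p\dot\Phi,\zeta_q\ra=-\la\pa_p\zeta_q,\dot\Phi\ra .
\]
So the function
$z=\pa_q\zeta_p-\pa_p\zeta_q-C_0(\zeta_q,\zeta_p)=-M_q^*\zeta_p-\pa_p\zeta_q$
is orthogonal to all $\Phi_{U^\gamma}$. Also
$B_0\pa_q\zeta_p=\pa_q\pa_p\Phi-B_0'[B_0\zeta_q]\zeta_p$, so that $B_0z=0$ by
(2.1). On $\cal M$ the function $z$ is therefore a combination of the
$\zeta^\gamma$, and it vanishes by (2.3). By continuity it vanishes for all $u$.
\done{Lemma 2.1}

We pass to slow fields $S(X)$, $U(X)$, with $u(X)=(S_X,U)$. Fix an arbitrary
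smooth function $\Psi(\theta,X)$, independent of the fields, and make in all
local expressions the substitution
\begin{equation}
\varphi=\Phi(\theta;u(X))+\ep\Psi(\theta,X),\qquad
\pa_{x^j}\to D_j=k_j(X)\cdot\pa_\theta+\ep\,\pa_j .
\tag{2.8}
\end{equation}
The $D_j$ commute because $k_j=\pa_jS$. Thus $B$ is skew-symmetric and
satisfies (2.1) for the pairing $(a,b)=\int\la a,b\ra\,d^dX$. We write
\[
B=B_0+\ep\,(B_1+B_0'[\Psi])+O(\ep^2).
\]
The operator $B_1$ does not contain $\Psi$ and has order at most one in $\pa_X$.
All expressions below are smooth functions of $\ep$, $\theta$, $X$ and a finite
jet of $(S,U)$, or integrals of such functions. The symbols $O(\ep^r)$ denote
Taylor remainders and may be differentiated.

For a local evolutionary vector field $Y$ on the space of fields $(S,U)$ put
$\nabla_Y=(YS)\cdot\pa_\theta+\ep Y$. Since $Yk_j=\pa_j(YS)$, the derivation
$\nabla_Y$ commutes with the $D_j$. We have
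\begin{equation}
\begin{gathered}
\nabla_Y(Ba)=B\nabla_Ya+B'[\nabla_Y\varphi]a,\qquad
[\nabla_Y,\nabla_{Y'}]=\ep\nabla_{[Y,Y']},\\
\ep\,Y(a,b)=(\nabla_Ya,b)+(a,\nabla_Yb).
\end{gathered}
\tag{2.9}
\end{equation}

The letters $F,G,K$ will denote local functionals of $(S,U)$ whose densities may
depend on $X$ and have compact support in $X$. We write $\zeta_F$, $\omega_F$,
$\pa_F$, $M_F$ for the objects (2.4) with $q=\delta F/\delta U(X)$.

\head{Definition 2.2}
{\it The averaged bracket is
\begin{equation}
\begin{gathered}
\{F,G\}=\int\Big(\sigma_{F\alpha}\,\omega_G^\alpha
-\sigma_{G\alpha}\,\omega_F^\alpha+\la\zeta_F,B_1\zeta_G\ra\Big)\,d^dX,\\
\sigma_{F\alpha}={\delta F\over\delta S^\alpha}
+\pa_j\la\zeta_F,\Phi_{k_j^\alpha}\ra .
\end{gathered}
\tag{2.10}
\end{equation}}

This bracket is local and skew-symmetric, and its components $\{S,S\}$ and
$\{S,U\}$ are those of (1.4). We call $\eta_F=\zeta_F+\ep\chi_F+O(\ep^2)$ a
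{\it lift} of $F$ if
\begin{equation}
(\eta_F,\nabla_Y\varphi)=\ep\,YF+O(\ep^2)\qquad\hbox{for all }Y.
\tag{2.11}
\end{equation}

\head{Lemma 2.2}
{\it Condition (2.11) is equivalent to
\begin{equation}
\la\chi_F,\Phi_{\theta^\alpha}\ra
=\sigma_{F\alpha}-\la\zeta_F,\Psi_{\theta^\alpha}\ra .
\tag{2.12}
\end{equation}
For any $\Psi$ and any lifts,
\begin{equation}
(\eta_F,B\eta_G)=\ep\,\{F,G\}+O(\ep^2).
\tag{2.13}
\end{equation}}

\pf We have
\[
\nabla_Y\varphi=\Phi_{\theta^\alpha}YS^\alpha+\ep\big(\Psi_{\theta^\alpha}YS^\alpha
+\Phi_{k_j^\alpha}\pa_jYS^\alpha+\Phi_{U^\gamma}YU^\gamma\big).
\]
Using (2.3) and integrating by parts, we get (2.12). In (2.13) the term of order
zero vanishes by (2.2) and (2.3). The coefficient of $\ep$ is the integral of
\[
\la\chi_F,\pa_G\Phi\ra-\la\chi_G,\pa_F\Phi\ra+\la\zeta_F,B_1\zeta_G\ra
+\la C_0(\zeta_F,\zeta_G),\Psi\ra .
\]
By (2.12) this is the integrand of (2.10) plus
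$\la\pa_G\zeta_F-\pa_F\zeta_G+C_0(\zeta_F,\zeta_G),\Psi\ra$. The last term is
zero by (2.7).
\done{Lemma 2.2}

Let $L$ be the linearization of the profile equation
$\omega\cdot\Phi_\theta-B\delta H=0$ at fixed $k,\omega$. For $\Psi=0$ write
$B\delta H=\omega\cdot\Phi_\theta+\ep f_1+O(\ep^2)$. The Whitham system consists
of $S_T=\omega$ and the orthogonality of $\Phi_T-f_1$ to the vectors of
$\ker L^*$ that depend smoothly on $u$. On a complete regular family
\cite[Definition 1.1]{M} there are exactly $m+s$ independent such vectors.

\head{Proposition 2.1}
{\it 1) We have $L^*\zeta^\gamma=0$. The corresponding Whitham system
\begin{equation}
S_T=\omega,\qquad\la\zeta^\gamma,\Phi_T-f_1\ra=0
\tag{2.14}
\end{equation}
is generated by $H^{av}=\int\la P_H\ra\,d^dX$ in the bracket (2.10).

2) Under the standard assumptions (2.10) coincides with (1.4).}

\pf Let the flow of a local functional $I=\int P\,d^dx$ be a phase shift on
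$\Lambda$. On $\cal M$ the function $\delta I|_\Lambda$ lies in the span of the
frame. Pairing with $\Phi_{U^\gamma}$ and using continuity, we get
\begin{equation}
\delta I|_\Lambda=\la P\ra_{U^\gamma}\,\zeta^\gamma .
\tag{2.15}
\end{equation}
Put $\Psi=0$ and $J=\int f(X)\la P(\varphi,D\varphi,\dots)\ra\,d^dX$. The gradient
of $J$ with respect to $\varphi$ satisfies $(\delta J,\nabla_Y\varphi)=\ep YJ$.
By (2.15) it is a lift of $J|_{\ep=0}$.

Take two such functionals, built from $P^\nu$ and $P^\mu$. Then
$(\delta J,B\delta J')$ is given by (1.3) with the substitution (2.8), and its
coefficient of $\ep$ is the last expression in (1.4). So 2) follows from (2.13).

Now take $I=H$ and $h_\gamma=\la P_H\ra_{U^\gamma}$. By (2.15),
$\delta H|_\Lambda=\zeta_h$, so $\{S,H^{av}\}=\omega_h=\omega$. The Hessian
$\cal H$ of $H$ on the torus is symmetric, ${\cal H}\,\pa_p\Phi=\pa_p\zeta_h$,
and $L=M_h-B_0{\cal H}$. Thus $L^*\zeta_p=M_h^*\zeta_p+\pa_p\zeta_h=0$ by (2.7).

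Finally, let $G=\int q_\gamma(X)U^\gamma d^dX$. In (2.13) it is enough that one
functional has compact support, so we may apply it to $(\eta_G,B\delta H)$:
\[
\{G,H^{av}\}=\int\big(\sigma_{G\alpha}\omega^\alpha+\la\zeta_G,f_1\ra\big)d^dX
=\int q_\gamma\la\zeta^\gamma,f_1-\Phi_{k_j^\alpha}\pa_j\omega^\alpha\ra\,d^dX .
\]
By (2.3), this is $\int q_\gamma U^\gamma_T\,d^dX$ computed from (2.14).
\done{Proposition 2.1}

\section{The Jacobi identity for the averaged bracket.}

Define the vector field $Y_F$ by $Y_FG=\{G,F\}$. Then $Y_FS=\omega_F$, and we
write $\nabla_F=\nabla_{Y_F}=\pa_F+\ep Y_F$. Choose smooth $e^\alpha(\theta;u)$
with $\la e^\alpha,\Phi_{\theta^\beta}\ra=\delta^\alpha_\beta$, and fix the lifts
\[
\eta_F=\zeta_F+\ep\chi_F,\qquad
\chi_F=\big(\sigma_{F\alpha}-\la\zeta_F,\Psi_{\theta^\alpha}\ra\big)e^\alpha .
\]
By (2.2) and (2.7), the next two expressions vanish at $\ep=0$. Their expansions
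define $A_F^\Psi$ and $\Gamma^\Psi_{FG}$:
\begin{equation}
\begin{aligned}
R_F&=B\eta_F-\nabla_F\varphi=\ep A_F^\Psi+O(\ep^2),\\
\Theta_{FG}&=\nabla_F\eta_G-\nabla_G\eta_F-C(\eta_F,\eta_G)
=\ep\,\Gamma^\Psi_{FG}+O(\ep^2).
\end{aligned}
\tag{3.1}
\end{equation}
We omit the superscript when $\Psi=0$. Explicitly,
\begin{equation}
A_F^\Psi=B_1\zeta_F-Y_F\Phi+B_0\chi_F-M_F\Psi
\ \equiv\ A_F-M_F\Psi\pmod{\im B_0}.
\tag{3.2}
\end{equation}

\head{Lemma 3.1}
{\it At every $X$,
\begin{gather}
\la\zeta^\gamma,A_F^\Psi\ra=0,\tag{3.3}\\
B_0\Gamma^\Psi_{FG}\equiv M_FA_G^\Psi-M_GA_F^\Psi
\pmod{{\rm span}\{\Phi_{\theta^\alpha}\}}.\tag{3.4}
\end{gather}
The Jacobiator of (2.10) is
\begin{equation}
\cyc\{\{F,G\},K\}=\int\tau^\Psi d^dX,\qquad
\tau^\Psi=\cyc\la\Gamma^\Psi_{FG},A^\Psi_K\ra .
\tag{3.5}
\end{equation}}

\pf By (2.11) and (2.13), $(\eta_G,R_F)=O(\ep^2)$. Taking
$G=\int q_\gamma U^\gamma d^dX$ with arbitrary $q(X)$, we get (3.3).

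By (2.9),
$B\nabla_F\eta_G=\nabla_F(\nabla_G\varphi+R_G)-B'[\nabla_F\varphi]\eta_G$.
Together with (2.1) this gives
\[
B\Theta_{FG}=\ep\nabla_{[Y_F,Y_G]}\varphi+\big(\nabla_FR_G-B'[R_G]\eta_F\big)
-\big(\nabla_GR_F-B'[R_F]\eta_G\big).
\]
The coefficient of $\ep$ is (3.4).

Now apply $\ep Y_K$ to (2.13). Modulo $O(\ep^3)$ we obtain
\[
\ep^2\{\{F,G\},K\}=(\nabla_K\eta_F,B\eta_G)-(\nabla_K\eta_G,B\eta_F)
+(C(\eta_F,\eta_G),\nabla_K\varphi).
\]
Since $B\eta_K=\nabla_K\varphi+R_K$, the cyclic sum of the right-hand side is
\[
\cyc(\Theta_{FG},R_K)+\cyc(C(\eta_F,\eta_G),B\eta_K)
+\cyc\big[(\nabla_F\eta_G,\nabla_K\varphi)-(\nabla_K\eta_G,\nabla_F\varphi)\big].
\]
The second sum vanishes by (2.1). By (2.9), the square bracket equals
\[
\ep Y_F(\eta_G,\nabla_K\varphi)-\ep Y_K(\eta_G,\nabla_F\varphi)
-\ep(\eta_G,\nabla_{[Y_F,Y_K]}\varphi).
\]
By (2.11) this is $\ep^2(Y_FY_K-Y_KY_F-[Y_F,Y_K])G+O(\ep^3)=O(\ep^3)$. The first
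sum is $\ep^2\int\tau^\Psi d^dX+O(\ep^3)$.
\done{Lemma 3.1}

\head{Lemma 3.2}
{\it 1) The density $\tau^\Psi(X)$ does not depend on $\Psi$.

2) The operators $M_q$ commute on $V/\im B_0$.

3) Suppose that at a point $X_0$ there is $\psi\in V$ such that
\begin{equation}
A_F-M_F\psi\in\im B_0\qquad\hbox{for all }F.
\tag{3.6}
\end{equation}
Then $\tau(X_0)=0$ for all $F,G,K$.}

\pf 1) In (3.1) the function $\Psi$ carries a factor $\ep$, and each
$X$-derivative falling on it carries another. So $A^\Psi$ and $\Gamma^\Psi$ are
affine in $\Psi$ and contain no $X$-derivatives of it. For any smooth $f(X)$ we
thus have $\tau^{f\Psi}-\tau=f\tau_1+f^2\tau_2$, with $\tau_1,\tau_2$ independent
of $f$. By (3.5) the integral of this expression vanishes for all $f$. Hence
$\tau_1=\tau_2=0$.

2) Subtract from (3.4) the same relation with $\Psi=0$. By (3.2) and (2.5) we
get $[M_F,M_G]\Psi\in\im B_0$.

3) Take $\Psi$ with $\Psi(\cdot,X_0)=\psi$. Then $A_F^\Psi=B_0b_F$ at $X_0$ for
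some $b_F\in V$. By (3.4) and (2.5),
\[
\Gamma^\Psi_{FG}\equiv M_G^*b_F-M_F^*b_G
\pmod{{\rm span}\{\zeta^\gamma\}+\ker B_0}.
\]
Both subspaces are orthogonal to $A_K^\Psi=B_0b_K$, the first one by (3.3).
Therefore
\[
\tau(X_0)=\cyc\big(\la b_K,M_FB_0b_G\ra-\la b_G,M_FB_0b_K\ra\big),
\]
which is zero because $M_FB_0$ is symmetric.
\done{Lemma 3.2}

For $\psi=0$ this cancellation is the one found by Maltsev, and (3.6) is his
condition (1.5). Indeed, a change of lift alters $A_F$ only by an element of
$\im B_0$. The discrepancy $A_{[1][{\bf q}]}$ of \cite{M} is $A_F$ for
$F=\int q_\nu U^\nu d^dX$, computed with the lift from the proof of Proposition
2.1. When the $U^\nu$ are coordinates on the whole parameter space, such $F$
realize near a point all values of $(\delta F/\delta S,\delta F/\delta U)$, and
$A_F$ depends on $F$ only through these. The freedom to take $\psi\ne0$ will let
us work at resonant parameters.

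\head{Definition 3.1}
{\it Suppose that, after a linear change of $x$, the operator $B$ and its
coefficients contain derivatives with respect to $x^1,\dots,x^e$ only,
$1\le e\le d$. We call $B$ elliptic on $\Lambda$ if there are integers $s_i,t_j$
with ${\rm ord}\,B^{ij}\le s_i+t_j$ and the following property. The symbol matrix
formed by the terms of order $s_i+t_j$ is invertible at all $(\theta,u)$, for
every nonzero $\xi=(\nu\cdot k_1,\dots,\nu\cdot k_e)$, $\nu\in\mathbb R^m$.}
\medskip

This is ellipticity in the sense of Douglis and Nirenberg. For $e=1$ it holds
whenever the leading coefficient is invertible on $\Lambda$. Examples, in any
dimension $d$, are the Gardner, Magri and current algebra brackets in $x^1$, the
non-degenerate Dubrovin - Novikov brackets in $x^1$ of any order, and the
non-degenerate ultralocal brackets.

We use two standard facts about such systems (\cite{DoN}, \cite[\S19.5]{H}).

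(E1) On a torus, an elliptic operator is Fredholm from $\bigoplus H^{l+t_j}$ to
$\bigoplus H^{l-s_i}$ for every $l$. Solutions with smooth right-hand sides are
smooth, and the image is the orthogonal complement of the kernel of the adjoint.

(E2) A smooth solution of a homogeneous elliptic system in the unit ball
satisfies $|\pa^lz(0)|\le c_l\sup|z|$. The constants are uniform when the
ellipticity is uniform and the coefficients are bounded with all derivatives.

In the next two lemmas $B$ is elliptic and $r=m-e>0$. We fix $u_0\in\cal M$ at
which $k_1,\dots,k_e$ are linearly independent. Using (2.2), we choose
$q_1,\dots,q_r$ such that $k_1,\dots,k_e,\omega_{q_1},\dots,\omega_{q_r}$ is a
basis of $\mathbb R^m$ for $u$ near $u_0$. We call an operator {\it leafwise} if
it differentiates only along $k_1,\dots,k_e$. The operators $B_0$ and
$M_q-\pa_q$ are leafwise.

\head{Lemma 3.3}
{\it For all $u$ in a neighborhood $\cal O$ of $u_0$, the space of solutions
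$z\in V$ of
\begin{equation}
B_0z=0,\qquad M_{q_a}^*z=0\quad(a=1,\dots,r)
\tag{3.7}
\end{equation}
is ${\cal N}(u)$.}

\pf The elements of ${\cal N}(u)$ are solutions by Lemma 2.1. Let $z$ be any
solution. Applying (E2) to the functions
$x\mapsto z(\theta+k_1x^1+\dots+k_ex^e)$, we bound all leafwise derivatives of $z$
by multiples of $\sup|z|$, uniformly near $u_0$. The other equations in (3.7)
express $\pa_{q_a}z$ as a leafwise operator applied to $z$. By induction the same
is true of every derivative of $z$. So $\|z\|_{C^l}\le c_l\sup|z|$ for all $l$.

If the lemma is false, there are $u_i\to u_0$ and solutions
$z_i\perp{\cal N}(u_i)$ with $\sup|z_i|=1$. A subsequence converges in $C^\infty$
to a nonzero element of $\ker B_0(u_0)$ orthogonal to ${\cal N}(u_0)$. This
contradicts $u_0\in\cal M$.
\done{Lemma 3.3}

\head{Lemma 3.4}
{\it If $u(X_0)\in\cal O$ and $k_1,\dots,k_e\in\mathbb Q^m$ at $X_0$, then (3.6)
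has a solution $\psi$.}

\pf After a transformation from $GL(m,\mathbb Z)$ we have
$\mathbb T^m=\mathbb T^e\times\mathbb T^r$, with $k_1,\dots,k_e$ tangent to the
first factor. Let $y$ be the coordinate on $\mathbb T^r$. Then $B_0$ is a smooth
family of elliptic skew-symmetric operators $B_y$ on $\mathbb T^e$. Replacing the
$q_a$ by linear combinations, we may assume that
\[
M_a\equiv M_{q_a}=\pa_{y^a}-N_a
\]
with leafwise $N_a$. Relation (2.5) becomes
\begin{equation}
\pa B_y/\pa y^a=N_aB_y+B_yN_a^* .
\tag{3.8}
\end{equation}

{\it Step 1. The spaces $Z_y=\ker B_y$ form a smooth vector bundle $Z$ over
$\mathbb T^r$.}

Fix $y_0$ and let $\Pi$ be the orthogonal projector onto $Z_{y_0}$. By (E1), the
operator $(1-\Pi)B_y$ is invertible on $Z_{y_0}^\perp$ for $y$ near $y_0$, and the
inverse is smooth in $y$. So there is a unique smooth family of maps
$w=w_y:Z_{y_0}\to C^\infty(\mathbb T^e,\mathbb R^n)$ with
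\[
\Pi w=1,\qquad(1-\Pi)B_yw=0 .
\]
Put $\beta=B_yw=w^*B_yw$. This is a skew-symmetric endomorphism of the
finite-dimensional space $Z_{y_0}$. We have $Z_y=w(\ker\beta)$ and
$w^*B_y=\beta\Pi$.

Since $\Pi\,\pa w/\pa y^a=0$, the derivatives of $w$ do not contribute to the
derivative of $w^*B_yw$. Thus (3.8) gives
\[
\pa\beta/\pa y^a=(w^*N_a)\,\beta+\beta\,(\Pi N_a^*w).
\]
This system is linear and homogeneous, and $\beta(y_0)=0$. So $\beta=0$ near
$y_0$, and $w$ is a local trivialization of $Z$.

{\it Step 2. Averaging over the leaves identifies $V/\im B_0$ with the smooth
sections of $Z^*$.}

We must show that $v\in\im B_0$ if $v_y\perp Z_y$ for all $y$. Near $y_0$ solve
$(1-\Pi)(B_yb_y-v_y)=0$. The function $B_yb_y-v_y$ lies in $Z_{y_0}$ and is
orthogonal to $w(Z_{y_0})$. It is zero because $\Pi w=1$. A partition of unity in
$y$ commutes with $B_0$ and glues the local solutions.

Write $[v]$ for the class of $v$. The operators $M_a$ satisfy the Leibniz rule
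for functions of $y$, and they commute on classes by Lemma 3.2. So they define a
flat connection on $Z^*$. The dual connection on $Z$ is given by $-M_a^*$. By
Lemma 3.3 the space of flat sections of $Z$ is $\cal N$.

{\it Step 3. Splitting of $Z$.}

The space $\cal N$ spans a trivial flat subbundle $Z_1\subset Z$ of rank $s$. By
(2.6), the $[\Phi_{U^\gamma}]$ are flat sections of $Z^*$. Their pairings with
elements of $\cal N$ are constant in $y$, and so are given by (2.3). Hence some
$s$ combinations of them are dual to a basis of $\cal N$. Their common
annihilator is a flat subbundle $Z_2$ with $Z=Z_1\oplus Z_2$.

The bundle $Z_2$ has no nonzero flat sections. Its commuting holonomy matrices
therefore do not have the joint eigenvalue $(1,\dots,1)$, and the same holds for
the holonomy matrices $T_1,\dots,T_r$ of $Z_2^*$. On each joint generalized
eigenspace some $T_a-1$ is invertible, while it acts as zero on the cohomology of
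$\pi_1(\mathbb T^r)=\mathbb Z^r$. It follows that
\begin{equation}
H^0(\mathbb T^r,Z_2^*)=H^1(\mathbb T^r,Z_2^*)=0 .
\tag{3.9}
\end{equation}

{\it Step 4. Construction of $\psi$.}

Choose $F_a$ with $\delta F_a/\delta U=q_a$ near $X_0$. By (3.4),
\begin{equation}
M_F[A_G]=M_G[A_F]\qquad\hbox{for all }F,G .
\tag{3.10}
\end{equation}
So the $Z^*$-valued form $[A_{F_a}]\,dy^a$ is closed. Its $Z_2^*$-component is
exact by (3.9). Its $Z_1^*$-component consists of $s$ ordinary closed forms. Their
coefficients have zero mean by (3.3), so they are exact too. Thus
$[A_{F_a}]=M_a[\psi]$ for some $\psi\in V$.

Let $G$ be arbitrary. By (3.10) and Lemma 3.2,
\[
M_a\big([A_G]-M_G[\psi]\big)=M_G\big([A_{F_a}]-M_a[\psi]\big)=0 .
\]
The section $[A_G-M_G\psi]$ is therefore flat, and its $Z_2^*$-component vanishes
by (3.9). Its pairing with $z\in\cal N$ is constant in $y$ and has mean
$\la z,A_G\ra-\la M_G^*z,\psi\ra=0$. So the section is zero.
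\done{Lemma 3.4}

We can now prove the main result. By {\it momenta} we mean local functionals
${\cal P}_j$ with $B\delta{\cal P}_j=\varphi_{x^j}$, $j=1,\dots,d$. By a {\it smooth
annihilator} at $u$ we mean a functional $N$ on a neighborhood of $\Phi$ in $V$,
with a continuously differentiable $V$-valued gradient, such that $B\delta N=0$
there when $\pa_{x^j}=k_j\cdot\pa_\theta$.

\head{Theorem 3.1}
{\it Let $\Lambda$ have a Hamiltonian frame, and let one of the following hold.

(a) $B$ is elliptic on $\Lambda$.

(b) $B$ has constant coefficients.

(c) $m\le d$, $B$ has momenta, and for $u\in\cal M$ each element of
${\cal N}(u)$ is the gradient at $\Phi$ of a smooth annihilator.

(d) System (3.6) is solvable whenever $u(X_0)$ lies in a certain dense set.

Then the bracket (2.10) satisfies the Jacobi identity. In particular, under the
standard assumptions each of (a), (b), (c) implies that (1.4) is a Poisson
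bracket, with no hypothesis on system (1.5).}

\pf The value $\tau(X_0)$ is a continuous function of the jet of $(S,U)$ at
$X_0$. By (3.5) it is enough to show that it vanishes whenever $u=u(X_0)$ lies in
some dense set. In case (d) this is Lemma 3.2.

(a) Let $m\le e$. If $u\in\cal M$ and $k_1,\dots,k_e$ span $\mathbb R^m$, then
$B_0$ is elliptic on $\mathbb T^m$. By (E1) and (3.3), condition (3.6) holds with
$\psi=0$. Let $m>e$. The points $u_0$ admitted in Lemma 3.3 are dense, and each of
them is a limit of points covered by Lemma 3.4. In both cases (d) holds.

(b) Here $M_F=\pa_F$, and $B_0$ acts on the Fourier mode $\nu\in\mathbb Z^m$ by
the matrix $B(i\xi)$, $\xi_j=\nu\cdot k_j$. Since $\ker B_0$ is
finite-dimensional on $\cal M$, the polynomial $\det B(i\xi)$ is not identically
zero. So for almost all $k$ the matrix is invertible for every $\nu\neq0$. Take
such a $k$.

Subtract from each $\Gamma_{FG}$ a combination of the $\zeta^\gamma$ so that (3.4)
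becomes an equality. By (3.3) this does not change $\tau$. The mean of
$\Gamma_{FG}$ now lies in $\ker B(0)$. A constant $z\in\ker B(0)$ satisfies
$z=\la z,\Phi_{U^\gamma}\ra\zeta^\gamma$ on $\cal M$, and hence everywhere. So the
means do not contribute to $\tau$. On each pair of modes $\pm\nu\ne0$ we have
\begin{equation}
\Gamma_{FG}={\cal H}_FA_G-{\cal H}_GA_F
\tag{3.11}
\end{equation}
with the symmetric operators ${\cal H}_F=B_0^{-1}\pa_F$. The contribution of this
pair is
$\cyc(\la{\cal H}_FA_G,A_K\ra-\la{\cal H}_FA_K,A_G\ra)=0$. By Parseval's identity
$\tau=0$.

(c) Take $u\in\cal M$ with ${\rm rk}\,\|k_j^\alpha\|=m$. Given $q$, choose
constants $c^j$ with $c^jk_j=\omega_q$. Then
$\zeta_q-c^j\delta{\cal P}_j\in{\cal N}(u)$. So $\zeta_q$ is the gradient at
$\Phi$ of a functional $W=c^j{\cal P}_j+N$ for which $B\delta W=\pa_q\varphi$
identically near $\Phi$. Linearizing, we get $M_q=B_0{\cal H}_q$, where
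${\cal H}_q$ is the symmetric Hessian of $W$. By (3.4), relation (3.11) holds
modulo ${\rm span}\{\zeta^\gamma\}$. Using (3.3), we get $\tau=0$ as in (b).

The last assertion follows from Proposition 2.1.
\done{Theorem 3.1}

For $d=1$, case (a) justifies the original Dubrovin - Novikov procedure for any
number of phases and every bracket whose leading coefficient is invertible on
$\Lambda$, under the standard assumptions alone. The results on canonical forms
in \cite[Chapter 4]{M} and \cite{Mcan} take the Jacobi identity as input. In cases
(a)--(c) they can now be used without examining (1.5).

\section{On the failure of the Jacobi identity for a singular bracket.}

We recall what \cite[Definitions 1.1, 3.1, 3.2]{M} require when $m=1$ and $s=0$.
The values $(k_1,\dots,k_d,\omega)$ are independent parameters, $\ker L$ is
spanned by $\Phi_\theta$, and $\ker L^*$ is one-dimensional. The operator $B$ has
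no smooth periodic kernel on or near $\Lambda$. There are $d+1$ commuting local
integrals whose values are coordinates on $\Lambda$ and whose flows are phase
shifts, not all zero.

\head{Theorem 4.1}
{\it For every $d\ge1$ there is a three-component system (1.1) with a family of
one-phase solutions satisfying all these requirements, for which the bracket
(1.4) violates the Jacobi identity.}

\pf We write $x=x^1$, $k=k_1$. The other coordinates enter as parameters. The
fields are an angle $z$, a function $p>0$ and a real function $w$, and we work in
the domain $z_x>0$. One may use $p\cos z$ and $p\sin z$ as single-valued fields.

{\it The bracket.} Put $g=\sin^2z$. For a covector $a=(a_1,a_2,a_3)$ dual to
$(z,p,w)$ define
\begin{equation}
Ba=\Big(a_2,\ \ -a_1+{g\mu_x-w_xa_3\over z_x},\ \ {w_xa_2+w\mu_x\over z_x}\Big),
\qquad\mu={ga_2+wa_3\over z_x}.
\tag{4.1}
\end{equation}
To see that $B$ is Hamiltonian, start from the constant operator
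$b\mapsto(b_2,-b_1,\pa_xb_3)$ for fields $(z,\pi,v)$, and substitute
\[
\ell=v/z_x,\qquad w=\pm e^\ell,\qquad p=\pi+z_x\ell^2/2+g\ell .
\]
The covector $a$ pulls back to
\[
b_1=a_1+g'\ell a_2+\pa_x(a_2\ell^2/2+\mu\ell),\qquad b_2=a_2,\qquad
b_3=a_2\ell+\mu .
\]
The resulting flow is
\[
\dot z=a_2,\qquad\dot\ell=(a_2\ell_x+\mu_x)/z_x,\qquad
\dot p=-a_1-\mu\ell_x+g\dot\ell ,
\]
which is (4.1). So (2.1) holds for $w\ne0$. The coefficients of $B$ are smooth at
$w=0$, and (2.1) holds there by continuity.

{\it The family.} Take $P_H=z_x^2/2+z_x\big(p^2-(w-2)^2\big)/2$. For $a=\delta H$
we have $\mu=gp+2w-w^2$, and (1.1) reads
\begin{equation}
z_t=pz_x,\qquad p_t=pp_x+z_{xx}+g\mu_x/z_x,\qquad w_t=pw_x+w\mu_x/z_x .
\tag{4.2}
\end{equation}
For $k>0$ and $c>1$ this system has the solutions
\begin{equation}
z=\theta,\qquad p=c,\qquad w=1+\sqrt c\,\sin\theta,\qquad\omega=kc,
\tag{4.3}
\end{equation}
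on which $\mu=1$. The function $w$ has two simple zeros in a period. The averaged
energy is
\[
U=k^2/2+kE(c),\qquad E=c^2/2-c/4-1/2,\qquad E'>0 .
\]
The local integrals $\int z_{x^j}d^dx$ have zero variational derivatives and
averages $k_j$. Together with $H$ they form the required set of $d+1$ integrals.

Let $Ba=0$ with smooth periodic $a$, on or near $\Lambda$. Then $a_2=0$ and
$\mu=wa_3/z_x$ is constant. It vanishes at a zero of $w$, so $a_3=0$, and then
$a_1=0$. Thus the smooth kernel of $B$ is trivial.

With a prime now denoting $\pa_\theta$, the linearization of (4.2) on (4.3) is
\[
-L(\hat z,\hat p,\hat w)=\big(k\hat p,\ \ k^2\hat z''+g\hat\mu',\ \
kw'\hat p+w\hat\mu'\big),\qquad
\hat\mu=cg'\hat z+g\hat p+2(1-w)\hat w .
\]
On $\ker L$ we find in turn that $\hat p=0$, that $\hat\mu$ is constant, and that
$\hat z$ is constant. Subtracting a multiple of $\Phi_\theta$, we make $\hat z=0$.
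Then $\hat\mu$ vanishes at $\theta=0$, so $\hat w=0$. Thus $\ker L$ is spanned by
$\Phi_\theta$.

For $\kappa\in\ker L^*$ the coefficients of $\hat w$, $\hat z$, $\hat p$ give in turn
\[
g\kappa_2+w\kappa_3={\rm const},\qquad\kappa_2={\rm const},\qquad
\kappa_1=-w'\kappa_3 .
\]
At the zeros of $w$ we have $g=1/c$. So the first constant is $\kappa_2/c$, and
$\kappa_3=\kappa_2(2-w)/c$. Thus $\dim\ker L^*=1$, and all the requirements hold.

{\it The averaged bracket.} From (4.1),
\[
a\cdot B\tilde a=a_1\tilde a_2-a_2\tilde a_1
+(a_3\tilde a_2-a_2\tilde a_3)\,w_x/z_x+\mu\tilde\mu_x .
\]
The gradient of $\int qP_H$ is $q\,\delta H-q_x(\pa P_H/\pa z_x,\,0,\,0)$. Hence
\[
\Big\{\int qP_H,\int\tilde qP_H\Big\}=\int(q\tilde q_x-\tilde qq_x)
\Big(pz_x{\pa P_H\over\pa z_x}+{\mu^2\over2}\Big)d^dx ,
\]
with $\mu$ as in (4.2). So, writing $X$ for $X^1$ in subscripts, (1.4) is given by
$\{S,U\}=\omega\delta$ and
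\begin{equation}
\Big\{\int qU,\int\tilde qU\Big\}=\int(q\tilde q_X-\tilde qq_X)
\Big(\omega\,(k+E)+{1\over2}\Big)d^dX .
\tag{4.4}
\end{equation}

Introduce the action $Q=c-{1\over4}\ln c$. As a function of $(k,Q)$ the energy
satisfies $U_Q=\omega$ and $U_k=k+E$. The canonical bracket $\{S,Q\}=\delta$
therefore gives $\{S,U\}=\omega\delta$ and gives (4.4) without the term $1/2$.
Thus in the variables $(S,Q)$ the averaged bracket is $\{S,S\}=0$,
$\{S,Q\}=\delta$ and
\[
\Big\{\int fQ,\int\tilde fQ\Big\}
=\int{f\tilde f_X-\tilde ff_X\over2\omega^2}\,d^dX .
\]
The Jacobiator of $\int fQ$, $\int\tilde fQ$ and $\int\rho S$ equals
\[
\int\rho\,(f\tilde f_X-\tilde ff_X)\,\omega^{-3}\omega_Q\,d^dX .
\]
It is not identically zero, since $\omega_Q=kc/(c-1/4)\ne0$.
\done{Theorem 4.1}

With the weights $(s_i)=(-1,0,0)$ and $(t_j)=(0,1,1)$, the principal symbol of
(4.1) has determinant $i\xi w^2/z_x^2$. So the operator fails to be elliptic only
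at the two zeros of $w$. These zeros make the gradient of the annihilator
$\int z_x\ln|w|\,d^dx$ singular, and a condition on the smooth kernel does not
detect it. The example also shows that the one-phase statements
\cite[Lemma 3.5, Theorem 3.1$'$]{M}, whose proof uses the spectral theory of
ordinary differential operators, need that operator to be non-singular. In that
form Theorem 3.1$'$ of \cite{M} is the case $m=1$ of our Theorem 3.1(a).

\begin{thebibliography}{99}

\bibitem{W} G.B. Whitham, {\it Linear and Nonlinear Waves}, Wiley, 1974.

\bibitem{DN} B.A. Dubrovin, S.P. Novikov, Hamiltonian formalism of
one-dimensional systems of hydrodynamic type and the Bogolyubov - Whitham
averaging method, Soviet Math. Dokl. 27 (1983), 665--669.

\bibitem{M} A.Ya. Maltsev, The multi-dimensional Hamiltonian structures in the
Whitham method, arXiv:1211.5756.

\bibitem{M99} A.Ya. Maltsev, The conservation of the Hamiltonian structures in
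Whitham's method of averaging, Izv. Math. 63 (1999); arXiv:solv-int/9611008.

\bibitem{Msigma} A.Ya. Maltsev, Whitham's method and Dubrovin - Novikov bracket
in single-phase and multiphase cases, SIGMA 8 (2012), 103; arXiv:1203.5732.

\bibitem{Mmin} A.Ya. Maltsev, On the minimal set of conservation laws and the
Hamiltonian structure of the Whitham equations, arXiv:1403.3935.

\bibitem{Mps} A.Ya. Maltsev, The averaging of multi-dimensional Poisson brackets
for systems having pseudo-phases, arXiv:1402.3686.

\bibitem{Hayes} W.D. Hayes, Group velocity and nonlinear dispersive wave
propagation, Proc. Roy. Soc. London A 332 (1973), 199--221.

\bibitem{BMR} S. Benzoni-Gavage, C. Mietka, L.M. Rodrigues, Modulated equations
of Hamiltonian PDEs and dispersive shocks, arXiv:1911.10067.

\bibitem{GG} V.L. Ginzburg, A. Golubev, Holonomy on Poisson manifolds and the
modular class, Israel J. Math. 122 (2001), 221--242.

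\bibitem{K} S.B. Kuksin, An infinitesimal Liouville - Arnold theorem as a
criterion of reducibility for variational Hamiltonian equations, Chaos Solitons
Fractals 2 (1992), 259--269.

\bibitem{C} T.J. Courant, Dirac manifolds, Trans. Amer. Math. Soc. 319 (1990),
631--661.

\bibitem{DoN} A. Douglis, L. Nirenberg, Interior estimates for elliptic systems
of partial differential equations, Comm. Pure Appl. Math. 8 (1955), 503--538.

\bibitem{H} L. H\"ormander, {\it The Analysis of Linear Partial Differential
Operators III}, Springer, 1985.

\bibitem{Mcan} A.Ya. Maltsev, On the canonical forms of the multi-dimensional
averaged Poisson brackets, arXiv:1502.04468.

\end{thebibliography}
\end{document}
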